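# Instance-optimal copy complexity of quantum state cloning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Producing $M$ additional copies of a $d$-dimensional state with infidelity $\varepsilon$ takes $\Theta(Md\cdot\mathrm{rank}/\varepsilon)$ input copies in the worst case. We show that the rank can be replaced by an explicit function of the spectrum, the effective rank $r_M$, which can be smaller by a factor of order $d$. A single cloning map, given no information about the spectrum, achieves $N=O(Mdr_M/\varepsilon)$ for every state. We prove a matching lower bound for each spectrum of rank at most $d/2$, even when that spectrum is known, and for every class of states closed under majorization. The bounds are nonasymptotic and have no logarithmic factors. For $M\le d$, the effective rank is the inverse of the largest eigenvalue up to a factor of two. As a consequence, cloning can need a factor of order $d$ fewer copies than tomography.

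*Introduction—* Quantum mechanics forbids exact copying of an unknown state [1]. Approximate cloning asks how many inputs $N$ a channel $\mathcal T$ needs to make the infidelity

$$\epsilon_{\mathcal T}(\rho)=1-F\big(\rho^{\otimes(N+M)},\mathcal T(\rho^{\otimes N})\big),\qquad F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2,$$

at most $\varepsilon$. Werner solved the problem for pure states [2].

For states of rank at most $k$, Jeon, Sohn and Oh [3], and independently Fanizza, Grinko, Scharnhorst and Spilecki [4], proved that the answer is $\Theta(Mkd/\varepsilon)$. Their upper bound uses random purification followed by Werner's cloner, as proposed in Ref. [5]. Their lower bound uses flat spectra. Fei and Wang [6] then found the exact limiting fidelity at fixed $d$ and fixed ratio $M/N$, for nondegenerate full-rank spectra and for projector states. Structured families of pure states have also been studied [7].

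These results do not give the cost of a general spectrum in high dimension. The rank is discontinuous: an arbitrarily small perturbation of a pure state raises the rank-based bound from $Md/\varepsilon$ to $Md^2/\varepsilon$. The limits in Ref. [6] keep $d$ fixed and exclude nonflat rank-deficient spectra.

In this work, we identify the quantity that replaces the rank. Let $d\ge2$, let $\rho$ have eigenvalues $p_1\ge\dots\ge p_d$, and put $t_k=p_1+\dots+p_k$. Define the *effective rank*

$$r_M(\rho)=\min_{1\le k\le d}\frac{k+(M/d)(1-t_k)}{t_k}.\tag{1}$$

**Theorem 1.** *There are universal constants $c,C>0$ such that the following hold for all $d,N,M$.*

*(a) If $\rho$ has rank $(1-\alpha)d$, then every channel $\mathcal T$ satisfies*

$$\mathbb E_U\,\epsilon_{\mathcal T}(U\rho U^\dagger)\ge c\,\alpha^2\min\Big\{1,\frac{Md\,r_M(\rho)}{N}\Big\},$$

*where $U$ is Haar random.*

*(b) There is a channel $\mathcal T_*$, depending only on $d,N,M$, such that every state $\rho$ satisfies*

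$$\epsilon_{\mathcal T_*}(\rho)\le C\,\frac{Md\,r_M(\rho)}{N}.$$

Thus, on every spectrum of rank at most $d/2$, one fixed map performs within a constant factor of the best map designed for that spectrum.

Theorem 1 also settles classes that contain full-rank states. Call a class $\mathcal C$ *closed under majorization* if $\rho\in\mathcal C$ and $t_k(\rho')\ge t_k(\rho)$ for all $k$ imply $\rho'\in\mathcal C$. Upper bounds on the rank or entropy and lower bounds on the purity all define such classes.

**Theorem 2.** *Let $\mathcal C$ be closed under majorization, or let it be a unitarily invariant class of states of rank at most $d/2$. For $\varepsilon$ below a universal constant, the copy complexity of cloning $M$ additional copies with worst-case fidelity at least $1-\varepsilon$ over $\mathcal C$ is*

$$N=\Theta\Big(\frac{Md}{\varepsilon}\,\sup_{\rho\in\mathcal C}r_M(\rho)\Big).$$

The theorem of Refs. [3,4] is the case $\mathcal C=\{\rho:\operatorname{rank}\rho\le k\}$.

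*Effective rank—* Equation (1) has a water-filling form. If $\theta$ solves $\sum_i(p_i-\theta)_+=M\theta/d$, then

$$r_M(\rho)=\sum_i\min\{1,p_i/\theta\}.$$

Eigenvalues above $\theta$ count fully and smaller ones count fractionally. Always $1/p_1\le r_M\le\operatorname{rank}\rho$, and $r_M\le2/p_1$ when $M\le d$. Theorem 2 gives the following complexities.

| Class | Order of the copy complexity |
|---|---|
| Rank at most $k$ | $Mkd/\varepsilon$ |
| Weight at most $\tau\le\frac12$ outside the top $k$ eigenvalues | $\min\{Mkd+\tau M^2,\ Md^2\}/\varepsilon$ |
| Largest eigenvalue at least $1/k$, with $k,M\le d$ | $Mkd/\varepsilon$ |

For $M\le d$, the number of copies needed for rank $k$ therefore suffices for all states with one eigenvalue at least $1/k$, whatever their rank.

This gain requires a new map. The random-purification cloner of Refs. [3–5] needs $\Omega(Mld/\varepsilon)$ copies on *every* state of rank $l\le d/2$, as we show in Supplemental Material (SM) Section S4.

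*Lower bound—* The bounds of Refs. [3,4] control leakage out of the support through the first row of a Young diagram. We instead assign a separate cost to each eigenvector and combine it with a statistical test.

*Proof sketch.* We may assume that the cloner is unitarily covariant. Its dilation then couples the input and output occupation numbers of the eigenvectors of $\rho$. We show that each unit added to the $i$th occupation number causes leakage into the kernel with probability of order at least $d/(N\max\{p_i,\theta\})$. This step extends the Lie-algebraic argument of Ref. [3].

A cloner could reduce leakage by adding mostly to the heavy eigenvectors. But the output occupation numbers must stay close to a multinomial distribution. The threshold $\theta$ is the point where these two errors balance. The full proof is in SM Section S2.

*Upper bound—* The optimal map does not try to produce the whole of $\rho$. It produces only the heavy part and relies on statistical fluctuations to hide the omission.

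*Proof sketch.* The map $\mathcal T_*$ has three steps.

1. Coherently estimate a state $\sigma$ that approximates the normalized part of $\rho$ above $\theta$.
2. Append $M$ copies of the estimate and uncompute the measurement.
3. Permute all $N+M$ registers at random.

The second step is the tomography-to-cloning mechanism of Refs. [3,8]. The third is the shuffling method of classical sample amplification [9].

We construct an estimator with squared Hellinger error $O(dr_M/N)$ about a state $\sigma\le(1+4dr_M/M)\rho$. The appending and shuffling errors are then both $O(Mdr_M/N)$. The main difficulty is that many eigenvalues may lie near $\theta$. We handle this with a filter whose position and shape both adapt to the data. The full proof is in SM Section S3.

*Relation with tomography—* Under a rank constraint, one additional copy costs as much as tomography [3,4]. Fanizza *et al.* [4] asked for a natural, genuinely quantum family for which cloning is asymptotically easier. States with a dominant eigenvalue form such a family.

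**Theorem 3.** *Let $d\ge3$ and let $\varepsilon$ be below a universal constant. For states with $p_1\ge1/2$, cloning one additional copy with infidelity $\varepsilon$ takes $\Theta(d/\varepsilon)$ copies. Tomography with infidelity $\varepsilon$ takes $\Omega(d^2/\varepsilon)$ copies.*

In particular, the reduction from cloning to tomography in Ref. [3] has no converse that preserves the copy count up to a constant.

*Conclusion—* We have replaced the rank in the copy complexity of cloning by a continuous function of the spectrum, with matching bounds and a single adaptive map.

We do not determine the cost of an individual full-rank orbit, which can be smaller. For example, if $\rho\ge\tau I/d$, then appending maximally mixed states and shuffling gives infidelity at most $M^2/(\tau N)$ by Lemma 5. Some condition on the small eigenvalues is therefore necessary in Theorem 1(a). The sharp constants and the gate complexity of $\mathcal T_*$ also remain open.

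---

# Supplemental Material

## S1. Review of tools

Write $L=N+M$, $m=M/d$ and $r=r_M(\rho)$. The operator and Hilbert–Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$. We identify $\mathbb C^d\otimes\mathbb C^d$ with $d\times d$ matrices, so that $|Y\rangle$ purifies $YY^\dagger$. The letter $C$ denotes universal constants. We use the following known results.

**(T1) Fidelity.** The Bures distance $B=(2-2\sqrt F)^{1/2}$ is a metric and contracts under channels. It satisfies $1-F\le B^2\le2(1-F)$, and equals $\|\sqrt P-\sqrt Q\|_2$ for probability distributions. The fidelity $F$ is concave in each argument.

**(T2) Covariant dilation [10].** A $\mathrm U(d)$-covariant cloning map has a Stinespring isometry that intertwines $U^{\otimes N}$ with $U^{\otimes L}\otimes\pi(U)$, for some finite-dimensional unitary representation $\pi$.

**(T3) Schur–Weyl sampling [11].** Measure the highest weight $\mu$ on $n$ copies of a state with spectrum $q$. Then $\mu_1$ is distributed as the length of the longest weakly increasing subsequence of $n$ independent letters drawn from $q$.

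**(T4) Random purification [12].** There is a channel that maps $\rho^{\otimes N}$ to $\mathbb E_W|\sqrt\rho W\rangle\langle\sqrt\rho W|^{\otimes N}$ for every $\rho$, where $W\in\mathrm U(d)$ is Haar random.

**(T5) Concentration [13].** Suppose a probability density $e^{-V}$ on a convex Euclidean domain has $\nabla^2V\ge2I$. Then $\operatorname{Var}f\le\frac12\mathbb E|\nabla f|^2$ for locally Lipschitz $f$, and $\Pr[f\ge\mathbb Ef+t]\le e^{-t^2}$ for 1-Lipschitz $f$. Also, a $d\times d$ matrix $G$ of independent standard complex Gaussians has $\mathbb E\|G\|\le2\sqrt{2d}$.

**(T6) Matrix square roots [14].** For square matrices, $\|\sqrt{AA^\dagger}-\sqrt{A'A'^\dagger}\|_2\le\sqrt2\,\|A-A'\|_2$.

For a nonzero positive semidefinite matrix $A$ with eigenvalues $a_1\ge\dots\ge a_d$, define

$$\theta(A)=\max_{1\le k\le d}\frac{a_1+\dots+a_k}{k+m}.$$

**Lemma 1 (Threshold).** *We have $\sum_i(a_i-\theta(A))_+=m\theta(A)$. For a state $\rho$ and $\theta=\theta(\rho)$,*

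$$(r+m)\theta=1,\qquad\sum_i\min\{p_i,\theta\}=r\theta,\qquad Mdr\,\theta\ge d/2.\tag{2}$$

*Moreover, $z(Y)=\theta(YY^\dagger)^{1/2}$ is a norm, and $\|Y\|_2/\sqrt{d+m}\le z(Y)<\|Y\|$ for $Y\ne0$.*

*Proof.* For any $x$, we have $\sum_i(a_i-x)_+=\max_{0\le k\le d}(a_1+\dots+a_k-kx)$. At $x=\theta(A)$, each term in the maximum is at most $m\theta(A)$, and one attains this value.

Equation (1) says $r=1/\theta-m$. The second identity follows from $1=\sum_i\min\{p_i,\theta\}+m\theta$. The inequality follows from $\theta=d/(dr+M)$ and $M\cdot dr\ge(M+dr)/2$.

Finally, $z(Y)$ is the maximum of $\|PY\|_2/\sqrt{\operatorname{rank}P+m}$ over nonzero projectors $P$. This gives the remaining claims. ∎

## S2. Lower bound

Let $\rho=\operatorname{diag}(p)$ have rank $l<d$, and put $n=d-l=\alpha d$. Indices $i,j\le l$ label the support and $a>l$ labels the kernel.

Two reductions simplify the problem. Averaging $\mathcal T$ over $\mathrm U(d)$ gives a covariant map whose infidelity at $\rho$ is at most the Haar average of $\epsilon_{\mathcal T}$, by concavity. Also, a cloner for $N$ inputs gives one for any larger number of inputs with the same fidelity, by leaving the extra copies untouched.

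It therefore suffices to prove, for covariant $\mathcal T$ and $N\ge Mdr$, that

$$\epsilon:=\epsilon_{\mathcal T}(\rho)\ge\frac{\alpha^2Mdr}{18000\,N}.\tag{3}$$

Smaller $N$ follows by comparison with $\lceil Mdr\rceil\le2Mdr$ inputs.

Under this assumption, $L\le2N$ and $L\theta\ge d/2\ge1$. Set

$$\Lambda=\frac{600}{\alpha},\qquad w_i=\frac1{\Lambda L\max\{p_i,\theta\}},\qquad h_i=nw_i.$$

For $b,c\le d$, let $E_{bc}$ be the sum of $|b\rangle\langle c|$ over the $L$ output registers.

**Lemma 2 (Typical subspace).** *There is a projector $\Gamma$ onto a subspace of $(\mathbb C^l)^{\otimes L}$ that commutes with every $E_{bb}$ and satisfies*

$$\delta:=1-\operatorname{Tr}(\Gamma\rho^{\otimes L})\le\frac{17Mdr}{\Lambda^2L}.$$

*For each $a>l$ and all vectors $v_i$ in the range of $\Gamma\otimes I$, with any auxiliary system,*

$$\Big\|\sum_i\sqrt{w_i}\,E_{ai}v_i\Big\|^2\le\sum_i\|v_i\|^2.\tag{4}$$

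*Proof.* See Section S5.1.

Apply the dilation (T2) to a purification of $\rho^{\otimes N}$, and call the result $\Phi$. Let $E'_{bc}$ be the generators of $\pi$ on the environment.

The observables $\Gamma$, $E_{bb}$ and $E'_{bb}$ commute. By the intertwining property, the values of $E_{ii}+E'_{ii}$ on $\Phi$ have the law of the input occupation numbers, which is $\mathrm{Multinomial}(N,p)$. Define jointly distributed random variables

$$\xi=\sum_ih_i(E_{ii}+E'_{ii}),\qquad\zeta=\sum_ih_iE_{ii}.$$

Let $\mathbf 1_\Gamma$ denote the outcome of measuring $\Gamma$.

**Lemma 3 (Leakage).** $\ \mathbb E[\mathbf 1_\Gamma(\zeta-\xi)_+]\le\epsilon$.

*Proof.* Let $\Phi_0$ and $\Phi_1$ be the components of $\Phi$ with zero and one output register in the kernel. Measuring the support of $\rho^{\otimes L}$ gives $1-\epsilon\le\|\Phi_0\|^2$. Hence $\|\Phi_1\|^2\le\epsilon$.

No input register lies in the kernel, so $(E_{ia}+E'_{ia})\Phi=0$ and $(E_{aa}+E'_{aa})\Phi=0$. Projecting onto outputs in the support gives

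$$E'_{ia}\Phi_0=-E_{ia}\Phi_1,\qquad E'_{aa}\Phi_0=0.$$

Put $v_{ia}=\sqrt{w_i}\,\Gamma E'_{ia}\Phi_0$ and $\mathcal N=\sum_{i,a}\|v_{ia}\|^2$. Then

$$\mathcal N=\sum_{i,a}\sqrt{w_i}\,\langle v_{ia}|E'_{ia}\Phi_0\rangle=-\Big\langle\sum_{i,a}\sqrt{w_i}\,E_{ai}v_{ia}\Big|\Phi_1\Big\rangle\le\sqrt{\mathcal N}\,\|\Phi_1\|.$$

The last step uses Eq. (4) and the orthogonality of terms with different $a$. Thus $\mathcal N\le\epsilon$.

On the other hand, $\mathcal N=\langle\Phi_0|\Gamma\otimes A|\Phi_0\rangle$, where

$$A=\sum_{i,a}w_iE'_{ai}E'_{ia}=\sum_{i,a}w_iE'_{ia}E'_{ai}+\sum_{i,a}w_i(E'_{aa}-E'_{ii}).$$

The operator $A$ is positive and commutes with every $E'_{bb}$, and the first sum on the right is positive. Consider a joint eigenspace of the $E'_{bb}$ on which all $E'_{aa}$ vanish. There,

$$A\ge\Big(-\sum_ih_iE'_{ii}\Big)_+=(\zeta-\xi)_+.$$

Since $\Phi_0$ lies in the sum of these eigenspaces, the lemma follows. ∎

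**Proof of Theorem 1(a).** Let $P$ and $Q$ be the laws of $(\mathbf 1_\Gamma,\zeta)$ in the actual output and in $\rho^{\otimes L}$, respectively. By (T1), $H=\|\sqrt P-\sqrt Q\|_2$ satisfies $H^2\le2\epsilon$.

By Eq. (2), the mean of $\zeta-\mathbb E\xi$ under $Q$ is

$$\Delta=M\sum_ip_ih_i=\frac{\alpha Mdr}{\Lambda L}\le\frac1{600}.$$

For $i\sim p$, the variable $\theta/\max\{p_i,\theta\}$ lies in $[0,1]$ and has mean $r\theta$. Its variance is therefore at most $r\theta(1-r\theta)=rm\theta^2$. Consequently,

$$v:=\mathbb E_Q(\zeta-\mathbb E\xi)^2\le\frac{n^2rm}{\Lambda^2L}+\Delta^2=\frac\alpha\Lambda\Delta+\Delta^2\le\frac{\Delta}{300}.$$

We also have $\operatorname{Var}\xi\le v$, and Lemma 2 gives $\delta\le17\Delta/600$.

Let $f(t)$ be $t-\mathbb E\xi$ clipped to $[-1,1]$. Clipping changes a number $x$ by at most $x^2/4$, so

$$\mathbb E_Qf(\zeta)\ge\Delta-v/4,\qquad\mathbb Ef(\xi)\le v/4.$$

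The function $f$ is nondecreasing and 1-Lipschitz, and $P(\mathbf 1_\Gamma=0)\le2\delta+2H^2$. Lemma 3 therefore gives

$$\mathbb E_Pf(\zeta)\le\mathbb Ef(\xi)+\epsilon+2P(\mathbf 1_\Gamma=0)\le v/4+\epsilon+4\delta+4H^2.$$

Finally, $|P-Q|\le2\sqrt Q\,|\sqrt P-\sqrt Q|+(\sqrt P-\sqrt Q)^2$ pointwise. By Cauchy–Schwarz,

$$\mathbb E_Qf(\zeta)-\mathbb E_Pf(\zeta)\le2H\sqrt v+H^2\le v+2H^2.$$

Combining these bounds yields

$$\Delta\le\tfrac32v+4\delta+13\epsilon\le\tfrac{71}{600}\Delta+13\epsilon.$$

Hence $\epsilon\ge\Delta/15$, which implies Eq. (3). ∎

## S3. Upper bound

We first bound the errors from appending and shuffling. Lemma 4 is the $M$-copy form of the construction in Refs. [3,8]. Lemma 5 adapts the idea of Ref. [9].

**Lemma 4 (Coherent appending).** *Let $\mathsf M(dY)$ be a POVM, and associate a state $\hat\sigma(Y)$ with each outcome. There is a channel $\mathcal A$ such that, for all states $\omega$ and $\sigma$,*

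$$B\big(\mathcal A(\omega),\omega\otimes\sigma^{\otimes M}\big)^2\le M\,\mathbb E\big\|\sqrt{\hat\sigma(Y)}-\sqrt\sigma\big\|_2^2,$$

*where $Y$ is the outcome of the POVM on $\omega$.*

*Proof.* Define $K=\int\mathsf M(dY)\otimes|\sqrt{\hat\sigma(Y)}\rangle^{\otimes M}$. This operator is a composition of three contractions: a Naimark isometry, a controlled state preparation, and the adjoint of the Naimark isometry. We can therefore complete $K$ to a channel by adding further Kraus operators. Tracing out the $M$ purifying registers defines $\mathcal A$.

Let $\Psi$ purify $\omega$. The overlap of $K\Psi$ with $\Psi\otimes|\sqrt\sigma\rangle^{\otimes M}$ is $\mathbb E\,x^M$, where

$$x=\operatorname{Tr}\big(\sqrt\sigma\sqrt{\hat\sigma}\big)=1-\tfrac12\big\|\sqrt{\hat\sigma}-\sqrt\sigma\big\|_2^2\in[0,1].$$

Monotonicity of fidelity gives $\sqrt F\ge\mathbb E\,x^M\ge1-M\,\mathbb E(1-x)$. ∎

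**Lemma 5 (Shuffling).** *Let $\mathcal S$ permute the $L$ registers uniformly at random. If a state $\sigma$ satisfies $\sigma\le(1+\beta)\rho$ with $\beta>0$, then*

$$B\big(\mathcal S(\rho^{\otimes N}\otimes\sigma^{\otimes M}),\rho^{\otimes L}\big)\le M\sqrt{\beta/N}.$$

*Proof.* Write $\rho=(1-q)\sigma+q\omega$, where $q=\beta/(1+\beta)$ and $\omega$ is a state. The two states in the lemma are the images of $\mathrm{Bin}(N,q)$ and $\mathrm{Bin}(L,q)$ under the channel $j\mapsto\mathcal S(\omega^{\otimes j}\otimes\sigma^{\otimes(L-j)})$.

The likelihood ratio of $\mathrm{Bin}(k,q)$ to $\mathrm{Bin}(k+1,q)$ at $j$ is $\frac{k+1-j}{(k+1)(1-q)}$. Its variance under the latter law is $\beta/(k+1)$. Since $(\sqrt x-1)^2\le(x-1)^2$, these two laws have Bures distance at most $\sqrt{\beta/(k+1)}$. Sum over $k=N,\dots,L-1$. ∎

**The measurement.** Apply random purification (T4), followed by the POVM

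$$\frac1{N!}\,|Y\rangle\langle Y|^{\otimes N}\,\pi^{-d^2}e^{-\|Y\|_2^2}\,dY,\qquad Y\in\mathbb C^{d\times d}.$$

It integrates to the projector onto the symmetric subspace, and we complete it arbitrarily. This is Hayashi's measurement [15] with an added radial variable. It is used for tomography in Ref. [12], and a related Gaussian form appears in Ref. [16].

Our estimator will depend only on $YY^\dagger$. In the analysis we may therefore fix the purifying unitary and the global phase, and take

$$Y=u\sqrt\rho+G_\perp.\tag{5}$$

Here $u>0$ and $u^2\sim\mathrm{Gamma}(N+1,1)$. The matrix $G_\perp$ is an independent standard complex Gaussian in the orthogonal complement of $\sqrt\rho$. The joint density is proportional to $u^{2N+1}e^{-u^2-\|G_\perp\|_2^2}$, so (T5) applies.

**The estimator.** Let $Y\ne0$ have singular values $s_1\ge\dots\ge s_d$, and let $z=z(Y)$. Put

$$b(s)=\min\{\tfrac12,(1-s/z)_+\},\qquad b_i=b(s_i).$$

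Since $z<s_1$, we have $b_1=0$. Hence there is a unique $\gamma>0$ with

$$\sum_i(\gamma+b_i)^{-2}=16d,\tag{6}$$

and it satisfies $\gamma\ge1/(4\sqrt d)$. This normalization is modeled on the barrier potentials of spectral sparsification [17]. Define the filter

$$\chi(s)=\frac{\gamma\,(1-2b(s))}{\gamma+b(s)}.$$

It is nondecreasing, vanishes for $s\le z/2$, and equals one for $s\ge z$. Set

$$g(s)=s\chi(s),\qquad S=g\big(\sqrt{YY^\dagger}\big),\qquad Z=\|S\|_2^2,\qquad\kappa=\sum_i\chi(s_i)^2.$$

The estimate is $\hat\sigma=\Sigma^2$, where $\Sigma=S/\sqrt Z$. The cloning map is $\mathcal T_*=\mathcal S\circ\mathcal A$, with $\mathcal A$ from Lemma 4. It depends only on $d,N,M$.

The properties of the filter and Lemma 1 give

$$Z\ge z^2\kappa/4,\qquad Z\ge\sum_i(s_i^2-z^2)_+=mz^2,\qquad\text{hence}\quad\frac\kappa Z\le\frac{5\kappa}{z^2(\kappa+m)}.\tag{7}$$

The next two lemmas are deterministic.

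**Lemma 6 (Sensitivity).** *The map $Y\mapsto\Sigma$ is locally Lipschitz for $Y\ne0$. Outside a phase-invariant null set, it is differentiable and its real Jacobian satisfies $\|D\Sigma\|_2^2\le1100\,d\kappa/Z$.*

*Proof.* See Section S5.2.

**Lemma 7 (Domination).** *Put $X=\sqrt{N\rho}$, $z_0=z(X)=\sqrt{N\theta}$ and $\eta=\|Y-X\|$. There is a state $\sigma'(Y)\le(1+4r/m)\rho$, measurable in $Y$, with the following properties.*

*(i) If $\eta\le z_0/8$, then $\kappa/Z\le72r/N$ and $\|\Sigma-\sqrt{\sigma'}\|_2^2\le576\,r\eta^2/N$.*

*(ii) If $\eta>z_0/8$, then $\kappa/Z\le5d/\|Y\|_2^2$ and $\|\Sigma-\sqrt{\sigma'}\|_2^2\le800\,d\eta^2/N$.*

*Proof.* See Section S5.3.

**Proof of Theorem 1(b).** We may assume $N\ge12800\,Mdr$, since otherwise the claim holds by taking $C$ large. Equation (2) then gives $z_0\ge80\sqrt d$.

In Eq. (5), we have $\mathbb E|u-\sqrt N|\le\mathbb E|u^2-N|/\sqrt N\le\sqrt3$. Jensen's inequality gives $\mathbb E\|G_\perp\|\le\mathbb E\|G\|$. Thus $\mathbb E\eta\le5\sqrt d$. Since $\eta$ is 1-Lipschitz, (T5) gives

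$$\mathbb E\eta^4\le Cd^2,\qquad\Pr[\eta>z_0/8]\le e^{-25d}.$$

Also, $\mathbb E\|Y\|_2^{-4}\le\mathbb Eu^{-4}=1/(N(N-1))$.

Apply Lemma 7, using Cauchy–Schwarz on the event in case (ii). This gives

$$\mathbb E\frac\kappa Z\le\frac{Cr}N,\qquad\mathbb E\big\|\Sigma-\sqrt{\sigma'}\big\|_2^2\le\frac{Cdr}N.\tag{8}$$

Let $\bar\Sigma=\mathbb E\Sigma\ge0$. Apply the variance inequality in (T5) to each real coordinate of $\Sigma$. With Lemma 6, we obtain

$$\mathbb E\|\Sigma-\bar\Sigma\|_2^2\le\tfrac12\mathbb E\|D\Sigma\|_2^2\le\frac{Cdr}N.\tag{9}$$

Now define the fixed state $\sigma=\mathbb E\sigma'$. It satisfies $\sigma\le(1+4dr/M)\rho$. Operator concavity of the square root gives $\operatorname{Tr}(\bar\Sigma\sqrt\sigma)\ge\mathbb E\operatorname{Tr}(\bar\Sigma\sqrt{\sigma'})$. Hence

$$\|\sqrt\sigma-\bar\Sigma\|_2^2\le\mathbb E\big\|\sqrt{\sigma'}-\bar\Sigma\big\|_2^2.$$

Together with Eqs. (8) and (9), this yields $\mathbb E\|\Sigma-\sqrt\sigma\|_2^2\le Cdr/N$.

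Lemmas 4 and 5 and the triangle inequality now give

$$B\big(\mathcal T_*(\rho^{\otimes N}),\rho^{\otimes L}\big)\le\sqrt{\frac{CMdr}N}+M\sqrt{\frac{4dr}{MN}}.$$

Squaring and using $1-F\le B^2$ completes the proof. ∎

## S4. Classes of states and relation with tomography

**Proof of Theorem 2.** The upper bound is Theorem 1(b). For unitarily invariant classes of rank at most $d/2$, the lower bound is Theorem 1(a) with $\alpha\ge1/2$.

Suppose $\mathcal C$ is closed under majorization and contains a state with spectrum $p$. Let $l=\lfloor d/2\rfloor$ and $p'=(p_1,\dots,p_l,0,\dots,0)/t_l$. Then $p'$ majorizes $p$, so its orbit lies in $\mathcal C$. It suffices to show that $r_M(p')\ge r_M(p)/6$.

The minimum in Eq. (1) for $p'$ is attained at some $k\le l$. If $k\ge l/2$, then $r_M(p')\ge k\ge d/6\ge r_M(p)/6$. Otherwise, the ordering of the eigenvalues gives

$$t_l\ge\frac ld\ge\frac13,\qquad t_l-t_k\ge\frac{l-k}{d-k}(1-t_k)\ge\frac{1-t_k}6.$$

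Therefore

$$r_M(p')=\frac{kt_l+m(t_l-t_k)}{t_k}\ge\frac{r_M(p)}6.\qquad∎$$

**The table.** For $0\le\tau<1$, the class $\{t_k\ge1-\tau\}$ is closed under majorization and has

$$\sup r_M=\min\Big\{d,\ \frac{k+m\tau}{1-\tau}\Big\}.\tag{10}$$

The indices $d$ and $k$ in Eq. (1) give the upper bound. If $1-\tau\le k/d$, the state $I/d$ attains it. Otherwise, spread weight $1-\tau$ evenly over the first $k$ eigenvalues and weight $\tau$ evenly over the rest. Then $(j+m)/t_j$ decreases for $j\le k$ and is monotone for $j\ge k$. Its minimum is thus at $k$ or $d$, which proves Eq. (10). All three rows of the table are special cases.

**The random-purification cloner.** Let $\rho$ have rank $l\le d/2$, and let the purifying register have dimension $l'\ge l$. Write $D_k^x=\binom{x+k-1}{k}$, and let $\Pi$ project onto the symmetric subspace. Werner's cloner sends a purification $\psi^{\otimes N}$ to

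$$\frac{D_N^{dl'}}{D_L^{dl'}}\,\Pi(\psi^{\otimes N}\otimes I^{\otimes M})\Pi.$$

The fidelity is at most the probability that all outputs lie in $\operatorname{supp}\rho$. Trace preservation of Werner's map in dimension $ll'$ evaluates this probability as

$$\frac{D_N^{dl'}}{D_L^{dl'}}\cdot\frac{D_L^{ll'}}{D_N^{ll'}}=\prod_{j=0}^{M-1}\frac{N+ll'+j}{N+dl'+j}\le\Big(1+\frac{Mdl'/2}{N+dl'+M}\Big)^{-1}.$$

For $\varepsilon\le1/16$, fidelity at least $1-\varepsilon$ therefore forces $N\ge Mdl/(8\varepsilon)$, whatever the nonzero eigenvalues are.

**Proof of Theorem 3.** The cloning statement follows from Theorem 2 and Eq. (10).

For tomography, the class contains $\iota(\omega)=\frac12(1\oplus\omega)$ for every $(d-1)$-dimensional state $\omega$. One copy of $\omega$ suffices to prepare one copy of $\iota(\omega)$. Given an estimate $\hat\rho$ of $\iota(\omega)$, choose $\hat\omega$ to minimize $B(\iota(\hat\omega),\hat\rho)$. Then

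$$B(\hat\omega,\omega)^2=2B(\iota(\hat\omega),\iota(\omega))^2\le8B(\hat\rho,\iota(\omega))^2.$$

This learns $\omega$ to infidelity $O(\varepsilon)$. Doing so with high constant probability requires $\Omega(d^2/\varepsilon)$ copies [18]. ∎

## S5. Proof of technical lemmas

### S5.1. Proof of Lemma 2

Split the support into $\mathcal I=\{i:p_i>2\theta\}$ and its complement $\mathcal J$. For each part, we construct a projector on $(\mathbb C^l)^{\otimes L}$ such that Eq. (4), restricted to that part, holds with an extra factor $1/2$ on the right. An empty part is assigned the identity.

The two projectors will commute with each other and with all $E_{bb}$, and $\Gamma$ is their product. Equation (4) then follows from $\|x+y\|^2\le2\|x\|^2+2\|y\|^2$.

We use the identity $E_{ja}E_{ai}=E_{ji}$, which holds on $(\mathbb C^l)^{\otimes L}$.

*Heavy part.* Let $k=|\mathcal I|$. Lemma 1 gives $k\le m$ and $k\le r$. For $i,j\in\mathcal I$, put

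$$D_{ji}=\frac{E_{ji}-Lp_i\delta_{ij}}{L\sqrt{p_ip_j}},\qquad R=\sum_{i,j\in\mathcal I}D_{ji}^\dagger D_{ji}.$$

Let $\Gamma_1$ be the spectral projector of $R$ onto $[0,\Lambda^2/(16k)]$. It commutes with all $E_{bb}$ because $R$ does.

Take $v_i$ in the range of $\Gamma_1$, and write $\|v\|^2=\sum_{i\in\mathcal I}\|v_i\|^2$. Cauchy–Schwarz gives

$$\Big|\sum_{i,j}\langle v_j|D_{ji}|v_i\rangle\Big|\le\|v\|\sum_i\langle v_i|R|v_i\rangle^{1/2}\le\frac\Lambda4\|v\|^2.$$

Consequently,

$$\Big\|\sum_{i\in\mathcal I}\sqrt{w_i}\,E_{ai}v_i\Big\|^2=\frac1\Lambda\Big(\|v\|^2+\sum_{i,j}\langle v_j|D_{ji}|v_i\rangle\Big)\le\frac12\|v\|^2.$$

In the product state $\rho^{\otimes L}$, terms acting on different registers are uncorrelated. This gives $\langle D_{ji}^\dagger D_{ji}\rangle\le1/(Lp_j)$, so $\langle R\rangle\le k^2/(2L\theta)$. By Markov's inequality,

$$1-\langle\Gamma_1\rangle\le\frac{8k^3(r+m)}{\Lambda^2L}\le\frac{16k^2rm}{\Lambda^2L}\le\frac{16Mdr}{\Lambda^2L}.$$

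*Light part.* Let $J=|\mathcal J|$ and $\ell=\lceil\Lambda L\theta/4\rceil\ge\max\{d,150\}$. The group $\mathrm U(J)$ acts on the letters in $\mathcal J$. Let $\Gamma_2$ project onto its isotypic components with highest weight satisfying $\mu_1<\ell$.

The generators for $\mathcal I$ commute with those for $\mathcal J$, so $\Gamma_1$ and $\Gamma_2$ commute. The projector $\Gamma_2$ also commutes with every $E_{bb}$.

Consider

$$T=\sum_{i,j\in\mathcal J}E_{ji}\otimes|j\rangle\langle i|.$$

We find its eigenvalues by a Casimir calculation, as in Ref. [3]. The quadratic Casimir has eigenvalue $c(\mu)=\sum_t\mu_t(\mu_t+J+1-2t)$ on the irrep $\mu$. On the tensor product of $\mu$ with the dual defining representation, the total Casimir equals $c(\mu)+J-2T$. The irreducible summands have highest weights $\mu-e_t$. Thus the eigenvalues of $T$ are

$$\tfrac12\big[c(\mu)+J-c(\mu-e_t)\big]=\mu_t+J-t.$$

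On the range of $\Gamma_2\otimes I$, they are at most $\Lambda L\theta/4+d\le\Lambda L\theta/2$. Since $w_i\le1/(\Lambda L\theta)$,

$$\Big\|\sum_{i\in\mathcal J}\sqrt{w_i}\,E_{ai}v_i\Big\|^2\le\frac{\Lambda L\theta}2\sum_{i\in\mathcal J}w_i\|v_i\|^2\le\frac12\sum_{i\in\mathcal J}\|v_i\|^2.$$

To bound the failure probability, condition on the positions that carry letters from $\mathcal J$ and apply (T3). It follows that $1-\langle\Gamma_2\rangle$ is the probability that a word of $L$ independent letters from $p$ contains a weakly increasing subsequence of $\ell$ letters from $\mathcal J$. A union bound gives

$$1-\langle\Gamma_2\rangle\le\binom L\ell\binom{\ell+d-1}{\ell}(2\theta)^\ell\le\Big(\frac{8eL\theta}\ell\Big)^\ell\le2^{-\ell}.$$

Finally, $L\theta\ge1$ and $Mdr\theta\ge1$ imply

$$2^{-\ell}\le\frac1{16\ell^2}\le\frac1{(\Lambda L\theta)^2}\le\frac{Mdr}{\Lambda^2L}.$$

Adding the two failure probabilities proves the lemma. ∎

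### S5.2. Proof of Lemma 6

*Regularity.* The singular values and $z$ are 1-Lipschitz in $Y$. Equation (6) shows that $\gamma$ is 1-Lipschitz in $(b_i)$ for the maximum norm. The function $g$ is Lipschitz in $s$ and locally Lipschitz in its parameters. Lipschitz functions of Hermitian matrices are Lipschitz in Hilbert–Schmidt norm [14]. With (T6) and $Z>0$, this shows that $\Sigma$ is locally Lipschitz.

The map is smooth unless some singular value is repeated, is zero, or equals $z$ or $z/2$. Each exception imposes a nontrivial linear relation on the $s_i^2$, because $m>0$. The exceptions therefore form a phase-invariant null set. We work outside this set.

*Divided differences.* Write $f[x,y]=(f(x)-f(y))/(x-y)$, with $f[x,x]=f'(x)$. With $\lambda=\gamma(1+2\gamma)$, the filter is

$$\chi(s)=\lambda\Big(\frac1{\gamma+b(s)}-\frac1{\gamma+1/2}\Big).$$

By Eq. (6) and the triangle inequality in $\mathbb R^d$,

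$$\sqrt\kappa\ge\lambda(4\sqrt d-2\sqrt d)=2\lambda\sqrt d.$$

Since $b$ is $(1/z)$-Lipschitz, we also have $z\,|\chi[s_i,s_j]|\le\lambda/((\gamma+b_i)(\gamma+b_j))$. Hence

$$z^2\sum_{i,j}\chi[s_i,s_j]^2\le\lambda^2(16d)^2\le64\,d\kappa.\tag{11}$$

For $s_i\ge s_j$, we have $g[s_i,s_j]=\chi(s_i)+s_j\chi[s_i,s_j]$, and the second term vanishes if $s_j>z$. Therefore

$$\sum_{i,j}g[s_i,s_j]^2\le4d\kappa+128\,d\kappa=132\,d\kappa.$$

*Variation at fixed $z$ and $\gamma$.* By unitary invariance, take $Y$ diagonal. The Daleckii–Krein formula [14], applied to $YY^\dagger$, gives

$$(\delta S)_{ij}=\frac{g[s_i,s_j]}{s_i+s_j}\big(s_j\,\delta Y_{ij}+s_i\,\overline{\delta Y_{ji}}\big).$$

Summing over the $2d^2$ real coordinate directions, this part of the Jacobian has squared norm

$$\sum_{i,j}g[s_i,s_j]^2\,\frac{2(s_i^2+s_j^2)}{(s_i+s_j)^2}\le264\,d\kappa.$$

*Variation of $z$.* We have $\partial_zg=-(s^2/z)\chi'(s)$, which vanishes for $s>z$. The diagonal terms of Eq. (11) give $\|\partial_zS\|_2^2\le64\,d\kappa$. Since $|\nabla z|\le1$, this part has norm at most $8\sqrt{d\kappa}$.

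*Variation of $\gamma$.* We have

$$\partial_\gamma\chi=\frac{\chi\,b}{\gamma(\gamma+b)}.$$

This vanishes for $s>z$ and is at most $\chi/\gamma$ elsewhere. Thus $\|\partial_\gamma S\|_2^2\le z^2\kappa/\gamma^2\le16\,dz^2\kappa$.

Each $b_i$ changes by at most $2\|\delta Y\|/z$ to first order, so $|\nabla\gamma|\le2/z$. This part also has norm at most $8\sqrt{d\kappa}$.

Adding the three parts gives $\|DS\|_2\le33\sqrt{d\kappa}$. The derivative of the normalization $S\mapsto S/\|S\|_2$ has operator norm at most $Z^{-1/2}$, which completes the proof. ∎

### S5.3. Proof of Lemma 7

Let $Q=\chi(\sqrt{Y^\dagger Y})$. Then

$$0\le Q\le I,\qquad\|Q\|_2^2=\kappa,\qquad(YQ)(YQ)^\dagger=S^2.$$

Lemma 1 gives $|z-z_0|\le\eta$. By (T6), every nonzero matrix $A$ satisfies

$$\Big\|\Sigma-\frac{\sqrt{AA^\dagger}}{\|A\|_2}\Big\|_2^2\le2\,\Big\|\frac{YQ}{\sqrt Z}-\frac A{\|A\|_2}\Big\|_2^2\le\frac{8\|YQ-A\|_2^2}{\max\{Z,\|A\|_2^2\}}.\tag{12}$$

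*Case (i).* Here $7z_0/8\le z\le9z_0/8$. If $\chi(s_i)>0$, Weyl's inequality gives $\sqrt{Np_i}\ge z/2-\eta\ge5z_0/16$, so $p_i\ge\theta/11$. By Eq. (2), there are at most $11r$ such indices. Thus $\kappa\le11r$, and Eq. (7) yields

$$\frac\kappa Z\le\frac{55r}{z^2(r+m)}=\frac{55\,rz_0^2}{Nz^2}\le\frac{72r}N.$$

Equation (7) also gives $\|(Y-X)Q\|_2\le\eta\sqrt\kappa\le\frac27\sqrt Z$. Therefore

$$\|XQ\|_2^2\ge\tfrac{25}{49}Z\ge\tfrac{25}{64}\,mz_0^2.$$

Define $\sigma'=XQ^2X^\dagger/\|XQ\|_2^2$. Equation (12) with $A=XQ$ bounds the squared distance by $8\eta^2\kappa/Z\le576\,r\eta^2/N$.

It remains to compare $\sigma'$ with $\rho$. The positive matrix $R=X(I-Q^2)X^\dagger$ satisfies $R\le N\rho$. It also satisfies

$$\|R\|^{1/2}\le\big\|Y(I-Q^2)^{1/2}\big\|+\eta\le z+\eta\le\tfrac54z_0.$$

Bounding its diagonal entries in an eigenbasis of $\rho$ gives

$$N-\|XQ\|_2^2=\operatorname{Tr}R\le N\sum_i\min\{p_i,\tfrac{25}{16}\theta\}\le\tfrac{25}{16}\,rz_0^2.$$

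Hence

$$\sigma'\le\frac N{\|XQ\|_2^2}\,\rho\le\Big(1+\frac{4r}m\Big)\rho.$$

*Case (ii).* Equation (7), $\kappa\le d$ and $z^2\ge\|Y\|_2^2/(d+m)$ give $\kappa/Z\le5d/\|Y\|_2^2$.

Take $\sigma'=\rho$. Since $\|Y(I-Q)\|\le z\le z_0+\eta\le9\eta$, we have $\|YQ-X\|_2\le10\sqrt d\,\eta$. Equation (12) with $A=X$ gives the stated bound. ∎
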